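\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Cb}{\overline{C}}

\begin{document}

\title{Constant terms and mutations of Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper asks how much of a Laurent polynomial is remembered by the constant terms of its powers. Let $W=\sum a_\alpha z^\alpha$ be a Laurent polynomial in two variables $z=(x,y)$ and write $\ct$ for the constant term. The \emph{period} of $W$ is the series
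$$\pi_W(t)=\sum_{k\geq 0}\ct(W^k)\,t^{-k-1}.$$
Mirror symmetry uses it to match Laurent polynomials with Fano manifolds \cite{CCGGK}. It is unchanged by certain birational substitutions, called mutations (see \S\ref{sb:mut}).

\subsubsection*{Problem} Given $W_0$, find all $W$ with $\pi_W=\pi_{W_0}$. In particular, decide when $W$ can be reached from $W_0$ by mutations.

\medskip
For $W_0=x+y+1/xy$, the mirror of $\C P^2$, Tonkonog conjectured that every solution is the disk potential of one of Vianna's Lagrangian tori, that is, an iterated mutation of $W_0$ \cite[Conjecture 1.11]{To}. The difficulty is that nothing is assumed about $W$. Its Newton polygon may be arbitrarily large and its level curves may a priori have any genus.

\subsection{A uniqueness theorem}
Call $W$ \emph{positive} if its coefficients are non-negative real numbers and its exponents generate the group $\Z^2$. Each del Pezzo surface $X$ has a standard mirror $W_X$, which is positive. The ten polynomials are listed in \S\ref{sb:dP}.

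\begin{thm}\label{t:main}
Every positive Laurent polynomial in two variables with the period of $W_X$ is mutation equivalent to $W_X$.
\end{thm}

\subsection{Sharpness and extensions}
We will also prove the following.
\begin{itemize}
\item[-] Neither half of positivity can be dropped. For example,
\begin{equation}\label{eq:W1}
W_1=\frac{1-x+x^2}{xy}+\frac{(1+x)^2y^2}{x}
\end{equation}
has the period of $x+y+1/xy$ and its exponents generate $\Z^2$, but it is not a mutation of $x+y+1/xy$. So Tonkonog's conjecture fails as stated and holds for positive polynomials.
\item[-] For arbitrary complex coefficients the solutions of $\pi_W=\pi_{W_X}$ are exactly the Laurent polynomials $W_X\circ\varphi$, with $\varphi$ a dominant rational map, whose Newton polygon has $0$ in its interior (Theorem~\ref{t:complex}).
\item[-] Uniqueness is not special to mirrors of del Pezzo surfaces. It holds for a general positive $W_0$ on any polygon around $0$ whose boundary lattice points generate $\Z^2$ (Theorem~\ref{t:generic}).
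\item[-] Consequently, many random walks on $\Z^2$ are determined by their return probabilities (Corollary~\ref{c:walk}).
\end{itemize}
We do not know whether \emph{any} two positive polynomials with the same period and with $0$ interior to their Newton polygons are mutation equivalent. The method says nothing about three or more variables.

One step has a parallel in an idea of Biran and Cornea \cite{BC}. They found that disk counts which depend on auxiliary choices combine into an invariant: the discriminant, a regular function on the wide variety of a Lagrangian torus. We use the same function with mutations in the role of the auxiliary choices. The coefficients of $W$ are not determined by the period, but the discriminant at one distinguished point of the wide variety is. Its non-vanishing produces two cycles with intersection number one, both visible in the period. This is enough to recover the level curves of $W$ by Torelli's theorem.

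\subsection{Structure of the paper}
In \S\ref{s:setting} we express the period as an integral over a cycle on the level curves. In \S\ref{s:wide} we introduce the wide variety and the discriminant and compute the monodromy of this cycle. Section~\ref{s:hodge} contains the general uniqueness criterion. We apply it to curves of genus one in \S\ref{s:ell} and to general polynomials in \S\ref{s:gen}. Examples are collected in \S\ref{s:ex}. The passage from birational maps to chains of mutations is deferred to Appendix~\ref{a:charts}.

\section{Setting}\label{s:setting}

Put $T=(\C^*)^2$ and $\Omega=d\log x\wedge d\log y$. Unless stated otherwise, the Newton polygon $P$ of $W$ contains $0$ in its interior. Corollary~\ref{c:inv} shows that this is automatic in Theorem~\ref{t:main}.

\subsection{Mutations}\label{sb:mut}
A \emph{monomial change} is a substitution
$$(x,y)\mapsto(c_1x^ay^b,c_2x^cy^d),\qquad ad-bc=\pm1,\quad c_1,c_2\in\C^*.$$
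A \emph{mutation} is a substitution $(x,y)\mapsto(x,(1+cx)y)$ with $c\in\C^*$. Two Laurent polynomials are \emph{mutation equivalent} if they are the ends of a finite chain of Laurent polynomials, each obtained from the previous one by one of these operations. Both operations preserve $\Omega$ up to sign.

\subsection{Level curves}\label{sb:curves}
Choose a smooth projective toric compactification of $T$ and blow up points outside $T$ until $W$ becomes a morphism $S\to\C P^1$. Let $F_\infty$ be the fibre over $\infty$. Blowing up a node of the polar divisor of $\Omega$ creates a new toric divisor, and blowing up any other point creates no pole. So $\Omega$ has poles only along toric divisors. Since $0$ is interior to $P$, these all lie in $F_\infty$. Hence $\Omega$ is regular on $S\setminus F_\infty$.

Remove finitely many points from $\C$ to obtain a set $B$ over which $S$ is smooth and $W:T\to\C$ is a locally trivial fibration. We shrink $B$ when convenient. For $t\in B$ let $C_t=W^{-1}(t)\subset T$ and let $\Cb_t\subset S$ be its closure. The form $\omega=\Omega/dW$ is holomorphic on $\Cb_t$. The curve $\Cb_t$ may be disconnected, but monodromy permutes its components transitively because $S$ is irreducible.

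The groups $H=H_1(\Cb_t;\Z)$, with the intersection form, make up a polarized variation of Hodge structure over $B$. Fix a base point of large modulus. Put $G=\pi_1(B)$ and let $g_\infty\in G$ be the loop around $\infty$. We use three classical facts.
\begin{itemize}
\item[(H1)] $H_\Q$ is a semisimple $G$-module \cite[Theorem 4.2.6]{De}.
\item[(H2)] For two such families, the $G$-equivariant maps form a Hodge substructure of $\operatorname{Hom}(H^0_\Q,H_\Q)$ \cite[Corollary 4.1.2]{De}.
\item[(H3)] The image of $H^1(F_\infty;\Q)\to H^1(\Cb_t;\Q)$ is the space of $g_\infty$-invariants \cite{Cl}.
\end{itemize}

\subsection{The cycle at infinity}\label{sb:gamma}
Choose a vertex $v$ of $P$ and $\xi\in\R^2$ such that $\langle\xi,\cdot\rangle$ attains its maximum on $P$ only at $v$. For $r\in\R_{>0}^2$ put
$$K=\{re^{s\xi+i\theta}\mid s\geq0,\ \theta\in(\R/2\pi\Z)^2\},\qquad \Gamma=\partial K .$$
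The monomial $a_vz^v$ dominates $W$ as $s\to\infty$, so $W|_K$ is proper. For $t\in B\setminus W(\Gamma)$ the intersection $K\cap C_t$, made transverse by a small perturbation, is a compact $1$-cycle. Moving $t$ in $B\setminus W(\Gamma)$ produces a homology between these cycles. Their classes therefore form a flat section $\gamma$ of $H$ over $B\setminus W(\Gamma)$.

\begin{lem}\label{l:gamma}
For large $|t|$, and with a suitable orientation of $K$:
\begin{enumerate}
\item $\int_\gamma\omega=2\pi i\,\pi_W(t)$.
\item $\gamma$ spans the space of $g_\infty$-invariants in $H_\Q$.
\item Let $e$ be the greatest common divisor of the coordinates of $v$. Then $K\cap C_t$ consists of $e$ disjoint oriented circles, permuted cyclically by $g_\infty$. Their total class in $H_1(T;\Z)=\Z^2$ is $v$ rotated by a right angle.
\end{enumerate}
\end{lem}

\begin{proof}
The integral of $\Omega/(t-W)$ over $\Gamma$ is $(2\pi i)^2\pi_W(t)$. Its integral over the torus $\{s=R\}\subset K$ tends to $0$ as $R\to\infty$. By the residue theorem the difference of the two is $\pm2\pi i\int_\gamma\omega$. This proves (1), and shows that $\gamma\neq0$.

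The boundary $S\setminus T$ is a cycle of rational curves with trees of rational curves attached. It contains $F_\infty$, so $b_1(F_\infty)\leq1$. By (H3) and Poincar\'e duality the invariants have dimension at most one. This gives (2).

On $K$ the function $W/a_vz^v$ tends to $1$ in the $C^1$ topology as $s\to\infty$. So for large $|t|$ the level sets of $W|_K$ are isotopic to those of $a_vz^v|_K$, for which (3) is clear.
\end{proof}

By (1) and (2), the class $\gamma\in H$ does not depend on $v$, $\xi$ or $r$. We write $\Lambda\subset H$ for the $\Z[G]$-submodule that it generates.

\section{Wide varieties}\label{s:wide}

\subsection{The discriminant}
When $W$ is the potential of a monotone Lagrangian $2$-torus, the wide variety of \cite{BC} is the critical locus of $W$, and the discriminant is minus its logarithmic Hessian. We take these as definitions for every $W$. With $(z_1,z_2)=(x,y)$, put
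$$\mathcal{W}=\operatorname{Crit}(W)\subset T,\qquad \Delta=-\det\bigl(z_i\partial_i\,z_j\partial_jW\bigr)\big|_{\mathcal W}.$$
As in the toric case treated in \cite{BC}, expanding the determinant gives
\begin{equation}\label{eq:Delta}
\Delta(z)=-\sum_{\{\alpha,\beta\}}a_\alpha a_\beta\det(\alpha,\beta)^2z^{\alpha+\beta},
\end{equation}
where the sum is over unordered pairs of exponents.

Suppose that $z\in\mathcal{W}$ and $\Delta(z)\neq0$. In Morse coordinates at $z$ we have $W=W(z)+u_1^2+u_2^2$. This defines, up to sign, a vanishing cycle $\delta_z\in H$ for $t$ near $W(z)$. It is invariant under the monodromy around $W(z)$, whatever other singularities that fibre has. Computing in the quadratic model gives
\begin{equation}\label{eq:limit}
\lim_{t\to W(z)}\Bigl(\int_{\delta_z}\omega\Bigr)^2=-\frac{4\pi^2}{\Delta(z)}.
\end{equation}

\subsection{The positive point}
Let $W$ be positive. The function $s\mapsto W(e^s)$ on $\R^2$ is strictly convex and proper. So $\mathcal{W}$ has exactly one point $z_0$ in $\R_{>0}^2$, and $\Delta(z_0)<0$ by \eqref{eq:Delta}. Put $\lambda=W(z_0)$ and $\delta=\delta_{z_0}$.

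\begin{prop}\label{p:PL}
The section $\gamma$ extends to $B\cap\{|t|>\lambda\}$. Monodromy around $\lambda$ takes $\gamma$ to $\gamma\pm\delta$, and $\delta\cdot\gamma=\pm1$.
\end{prop}

\begin{proof}
Take $r=z_0$ in \S\ref{sb:gamma}. Then $|W|\leq\lambda$ on $\Gamma$, which proves the first claim.

For $t$ slightly larger than $\lambda$, the class $\delta$ is represented by the oval $C_t\cap\R_{>0}^2$. The chain $K$ meets $\R_{>0}^2$ in a ray from $z_0$ along which $W$ is strictly increasing. So it crosses the oval once, transversely, and $\delta\cdot\gamma=\pm1$.

It remains to compute the monodromy. The equality $\operatorname{Re}W(z_0e^{i\theta})=\lambda$ holds only if $e^{i\langle\alpha,\theta\rangle}=1$ for all exponents $\alpha$. These generate $\Z^2$, so this forces $\theta=0$. Near $\theta=0$ we have
$$W(z_0e^{i\theta})=\lambda-q(\theta)+O(|\theta|^3),$$
with $q$ a real quadratic form, which is positive definite since $\Delta(z_0)<0$. So for small $\eta>0$ the set $\Gamma\cap\{\operatorname{Re}W\geq\lambda-\eta\}$ is a small disk around $z_0$, on which $\operatorname{Im}W=O(\eta^{3/2})$. Let $\sigma$ be its boundary.

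Consider the square with centre $\lambda$ and sides of length $2\eta$ parallel to the axes. The set $W(\Gamma)$ meets its boundary only in the interior of the left side $I$. Thus $\gamma$ is defined and flat along the other three sides. The compact $2$-chain $K\cap W^{-1}(I)$ is bounded by the cycles $K\cap C_t$ at the two ends of $I$ and by $\sigma$. Hence transport around the square changes $\gamma$ by $\pm[\sigma]$.

Rescale the coordinates at $z_0$ by $\eta^{-1/2}$. As $\eta\to0$, the circle $\sigma$ converges to the vanishing circle of the quadratic model. So $[\sigma]=\pm\delta$.
\end{proof}

\begin{cor}\label{c:inv}
For positive $W$, the numbers $\lambda$ and $\Delta(z_0)$ are determined by $\pi_W$. Moreover, any complex Laurent polynomial in two variables with the period $\pi_W$ has $0$ in the interior of its Newton polygon.
\end{cor}

\begin{proof}
The function $2\pi i\,\pi_W$ is holomorphic for $|t|>\lambda$. Each turn around $\lambda$ adds to it the same function $\pm\int_\delta\omega$, which is non-zero by \eqref{eq:limit}. This identifies $\lambda$, and then \eqref{eq:limit} identifies $\Delta(z_0)$. It also shows that $\pi_W$ is transcendental.

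Suppose that the exponents of $W'$ lie in a closed half-plane whose boundary passes through $0$. Only those on the boundary contribute to constant terms. So $\pi_{W'}$ is the period of a Laurent polynomial in one variable, and is algebraic by the residue theorem.
\end{proof}

\subsubsection{Relation to previous works}
The point $z_0$ is Galkin's conifold point \cite{Ga}. The study of constant terms through the singularities of $\pi_W$ goes back to Duistermaat and van der Kallen \cite{DvdK}. Tveiten \cite{Tv} studied the level curves and their monodromy at infinity for maximally mutable polynomials.

\section{The Hodge theoretic viewpoint}\label{s:hodge}

Objects attached to a second polynomial $W_0$ carry a superscript $0$. We use the same set $B$ for $W$ and $W_0$.

\subsection{Comparing two polynomials}
Call $W_0$ \emph{full} if $\Cb^0_t$ is connected and $\Lambda^0=H^0$.

\begin{prop}\label{p:iota}
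Suppose that $W_0$ is full and $\pi_W=\pi_{W_0}$. Then there is an injective morphism of integral variations of Hodge structure $\iota:H^0\to H$ with $\iota(\gamma^0)=\gamma$. It satisfies
$$\int_{\iota(a)}\omega=\int_a\omega^0,\qquad \iota(a)\cdot\iota(b)=m\,(a\cdot b)$$
for some integer $m>0$. If $W$ and $W_0$ are positive, then $m=1$.
\end{prop}

\begin{proof}
By (H1), $H_\Q$ is a direct sum of simple modules. The components of $\gamma$ are $g_\infty$-invariant, so by Lemma~\ref{l:gamma}(2) only one of them is non-zero. Thus $\Lambda_\Q$ is simple.

The map $a\mapsto\int_a\omega$, with values in germs of functions of $t$, turns monodromy into analytic continuation. Its kernel is therefore a submodule. It does not kill $\gamma$, so it is injective on $\Lambda$. By Lemma~\ref{l:gamma}(1) it identifies $\Lambda$ with the group generated by the branches of $2\pi i\,\pi_W$. The same holds for $\Lambda^0=H^0$. This defines $\iota$ and proves the first formula.

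An equivariant map $H^0_\Q\to H_\Q$ is determined by the image of $\gamma^0$, which must be a multiple of $\gamma$. So the space of these maps is one-dimensional. By (H2) it is a rational Hodge structure of weight zero, hence of type $(0,0)$. Thus $\iota$ is a morphism of Hodge structures.

For the same reason the equivariant endomorphisms of $H^0_\Q$ are scalars. So the pull-back of the intersection form is $m$ times the intersection form of $H^0$. The number $m$ is an integer because the latter form is unimodular. It is positive because both forms are polarizations.

Now let both polynomials be positive. They have the same $\lambda$ by Corollary~\ref{c:inv}. Let $g\in G$ approach $\lambda$ inside $\{|t|>\lambda\}$, go once around it, and return. Proposition~\ref{p:PL} gives $g\gamma^0\cdot\gamma^0=\pm1$ and $g\gamma\cdot\gamma=\pm1$. Hence $m=1$.
\end{proof}

\subsection{A Torelli theorem}

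\begin{thm}\label{t:torelli}
Let $W$ and $W_0$ be positive Laurent polynomials with the same period. If $W_0$ is full, then $W$ and $W_0$ are mutation equivalent.
\end{thm}

A curve of genus one over $\C(t)$ is determined by its Jacobian only when it has a rational point. We deal with this before giving the proof.

\begin{lem}\label{l:section}
If $W$ is positive and $\Cb_t$ is connected of genus one, then $S\to\C P^1$ has a section.
\end{lem}

\begin{proof}
Let $S'$ be the relatively minimal model. Write its multiple fibres as $m_iF_i$ and let $F$ be a general fibre. Since $S'$ is rational, the canonical bundle formula \cite[V.12]{BHPV} reads
$$K_{S'}=-F+\sum(m_i-1)F_i .$$

Suppose that a multiple fibre lies over $t_0\in\C$. By this formula, a $2$-form which is regular near that fibre vanishes along it. So $\Omega$ vanishes on the whole fibre of $S$ over $t_0$. But this fibre meets $T$, because $W-t_0$ is not a monomial. This is a contradiction.

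Next consider the $e$ circles of Lemma~\ref{l:gamma}(3). They are disjoint circles on a torus, so their classes lie in $\{0,\pm c\}$ for some class $c$. The loop $g_\infty$ fixes $\gamma\neq0$, so it fixes $c$. It also permutes the circles cyclically, so they are all homologous. Thus $e$ divides $\gamma$, and $e=1$ by Proposition~\ref{p:PL}.

The multiplicity of the fibre of $S'$ over $\infty$ divides the order of the pole of $W$ along every toric divisor. So it divides $\langle\xi,v\rangle$ for all primitive $\xi$ in the normal cone of $v$. Hence it divides $e=1$.

There are therefore no multiple fibres and $K_{S'}=-F$. A rational surface with $K^2=0$ contains a $(-1)$-curve, and this curve is a section.
\end{proof}

\subsubsection{Proof of Theorem~\ref{t:torelli}}
By Proposition~\ref{p:iota}, $\iota(H^0)$ is a Hodge substructure of $H$ on which the intersection form is unimodular. So it is an orthogonal direct summand. In other words, $\operatorname{Jac}(\Cb^0_t)$ is a factor of $\operatorname{Jac}(\Cb_t)$ as a principally polarized abelian variety.

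A principally polarized abelian variety is a product of indecomposable ones in a unique way, and the Jacobian of a connected smooth curve of positive genus is indecomposable \cite[\S3]{CG}. Hence $\iota(H^0)$ is the first homology of a single component of $\Cb_t$. It is $G$-invariant and $G$ permutes the components transitively. So $\Cb_t$ is connected and $\iota$ is an isomorphism.

Suppose that the genus is at least two. The isomorphisms $\Cb^0_t\to\Cb_t$ form a finite unramified scheme over $B$ \cite[Theorem 1.11]{DM}. After shrinking $B$ it is a finite covering. Those inducing $\iota$ form an open and closed subset $I_+$, and those inducing $-\iota$ form an open and closed subset $I_-$. Each of $I_\pm$ has at most one point over each $t$, because automorphisms of a curve act faithfully on its first homology. Torelli's theorem \cite[Theorem 12.1]{Mi} says that one of $\pm\iota$ is induced by an isomorphism of curves. So one of $I_\pm$ is an algebraic section.

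In genus one, choose sections of both families by Lemma~\ref{l:section}. The same argument then applies to isomorphisms preserving these sections.

We obtain a birational map $\varphi:T\dashrightarrow T$ with $W\circ\varphi=W_0$. The holomorphic forms $\varphi^*\omega$ and $\pm\omega^0$ have the same periods on $\Cb^0_t$, so they are equal. Hence $\varphi^*\Omega=\pm\Omega$, and Proposition~\ref{p:charts} completes the proof. \qed

\subsubsection{Relation to previous works}
Akhtar and Kasprzyk \cite{AK} treat $\C P^2$ under conditions on the Newton polygon. Kasprzyk, Nill and Prince \cite{KNP}, and later Lutz \cite{Lu}, classify maximally mutable polynomials on $T$-polygons up to mutation. For such polynomials the level curves are known from the outset to have genus one. Here the genus is deduced from the period. For the finite list of Minkowski polynomials in three variables, equal periods were shown by computation to imply mutation equivalence in \cite{ACGK}. The use of the indecomposable factors of a principal polarization is due to Clemens and Griffiths \cite{CG}.

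\section{Elliptic level curves}\label{s:ell}

In this section $W_0$ is positive and $\Cb^0_t$ is connected of genus one. This includes all the polynomials $W_X$, as we check in \S\ref{sb:dP}.

\subsection{Proof of Theorem~\ref{t:main}}
By Proposition~\ref{p:PL}, $\Lambda^0$ contains two classes with intersection number one. Since $H^0$ has rank two, $W_0$ is full. By Corollary~\ref{c:inv}, the Newton polygon of $W$ has $0$ in its interior. Theorem~\ref{t:torelli} now applies. \qed

\subsection{Complex coefficients}

\begin{thm}\label{t:complex}
Let $W$ be any complex Laurent polynomial in two variables. Then $\pi_W=\pi_{W_0}$ if and only if $0$ is interior to the Newton polygon of $W$ and $W=W_0\circ\varphi$ for a dominant rational map $\varphi:T\dashrightarrow T$. Every such map satisfies $\varphi^*\Omega=c\,\Omega$ with $c\in\C^*$.
\end{thm}

\begin{proof}
Suppose that the periods agree. The condition on the polygon follows from Corollary~\ref{c:inv}. Let $p:H\to H^0$ be the adjoint of the map $\iota$ of Proposition~\ref{p:iota}. It is non-zero on the homology of every component of $\Cb_t$, by transitivity of the monodromy.

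Let $B'\to B$ be the finite covering which parametrizes these components, and let $\mathcal{C}\to B'$ be the resulting family of connected curves. A morphism of integral variations of Hodge structure between abelian schemes comes from an algebraic homomorphism \cite[4.4.3]{De}. So $p$ defines a surjection from $\operatorname{Jac}(\mathcal{C}/B')$ to the pull-back of the family $\operatorname{Jac}(\Cb^0_t)$. By Lemma~\ref{l:section} we can identify $\operatorname{Jac}(\Cb^0_t)$ with $\Cb^0_t$. Choose a multisection $Z$ of $\mathcal{C}\to B'$, of degree $k$, and precompose with $a\mapsto ka-Z$. The result is non-constant on every fibre and gives $\varphi$.

Conversely, let $W=W_0\circ\varphi$. As a map to $S^0$, $\varphi$ is defined on $T$ outside a finite set and avoids $F^0_\infty$. So $\varphi^*\Omega$ is regular on $T$. It has the form $d\log f_1\wedge d\log f_2$, so it has at most simple poles along toric divisors. Hence $\varphi^*\Omega/\Omega$ is a Laurent polynomial with no pole along any toric divisor. It is therefore a constant $c$, and $c\neq 0$ since $\varphi$ is dominant.

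The class $\varphi_*\gamma$ is $g_\infty$-invariant, so it equals $c'\gamma^0$ for some $c'\in\Q$. Lemma~\ref{l:gamma}(1) gives $c\,\pi_W=c'\pi_{W_0}$. Both periods begin with $1/t$, so they are equal.
\end{proof}

\section{General polynomials}\label{s:gen}

\subsection{Simple wide varieties}
Fix a lattice polygon $P$ with $0$ in its interior. Let $\mathcal{A}$ be the set of complex Laurent polynomials $W$ with Newton polygon $P$ such that:
\begin{itemize}
\item[(a)] the terms of $W$ on each edge of $P$, viewed as a polynomial in one variable, have simple roots in $\C^*$;
\item[(b)] $\Delta$ has no zero on $\mathcal{W}$, and $W$ is injective on $\mathcal{W}$.
\end{itemize}
Under (a), the critical scheme has constant length $2\operatorname{Area}(P)$ \cite{Ko}. So $\mathcal{A}$ is Zariski open in $\C^{P\cap\Z^2}$.

It is also non-empty. The pairs $(W,z)$ with $W\in\C^{P\cap\Z^2}$ and $z\in\operatorname{Crit}(W)$ form a vector bundle $\mathcal{E}$ over $T$. Generic smoothness of $\mathcal{E}\to\C^{P\cap\Z^2}$ shows that a general $W$ is Morse. The differential of the critical value $W(z)$ with respect to $W$ is evaluation at $z$. The monomials of $P$ separate the points of $T$, so the critical values are generically distinct.

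\begin{thm}\label{t:generic}
Assume that the lattice points on $\partial P$ generate $\Z^2$, and let $W_0\in\mathcal{A}$ be positive. Then every positive Laurent polynomial with the period of $W_0$ is mutation equivalent to $W_0$.
\end{thm}

\begin{proof}
By Theorem~\ref{t:torelli} and Corollary~\ref{c:inv} it suffices to show that $W_0$ is full.

Let $W\in\mathcal{A}$. By (a), the closures of all level curves in a toric compactification meet the boundary transversely at the same points. So $W:T\to\C$ is the complement of finitely many disjoint sections in a proper Lefschetz fibration, and we can take for $B$ the set of regular values. Up to homotopy, $T$ is obtained from $C_t$ by attaching $2$-cells along vanishing cycles. Thus $C_t$ is connected and vanishing cycles generate the kernel of $H_1(C_t;\Z)\to H_1(T;\Z)$.

Rotate $H_1(T;\Z)=\Z^2$ by a right angle. The loops around the punctures of $C_t$ then map to the primitive directions of the edges of $P$. By Lemma~\ref{l:gamma}(3) the cycle $K\cap C_t$ maps to $\pm v$. These vectors generate the same group as the lattice points on $\partial P$, namely $\Z^2$. Hence $H$ is generated by $\gamma$ and the vanishing cycles.

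Consider the condition $\delta_z\in\Lambda$ on pairs $(W,z)\in\mathcal{E}$ with $W\in\mathcal{A}$. It does not depend on the path used to transport $\delta_z$, because $\Lambda$ is $G$-invariant. It is locally constant, because the critical values remain distinct and the curves and $\gamma$ vary continuously with $W$. The pairs form a Zariski open subset of $\mathcal{E}$, which is therefore connected. By Proposition~\ref{p:PL} the condition holds for $W_0$ and its positive point. So it always holds, and $\Lambda^0=H^0$.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Del Pezzo surfaces}\label{sb:dP}
For the five toric del Pezzo surfaces, $W_X$ is the sum of the monomials given by the primitive generators of the rays of the fan. In degrees $5,4,3,2,1$ one takes, respectively,
\begin{gather*}
\frac{(1+x+y)(1+x)(1+y)}{xy}-3,\qquad \frac{(1+x)^2(1+y)^2}{xy}-4,\\
\frac{(1+x+y)^3}{xy}-6,\qquad\frac{(1+x+y)^4}{xy}-12,\qquad\frac{(1+x+y)^6}{xy^2}-60;
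\end{gather*}
see \cite{PT}. In each case the constant term is zero, so all ten are positive.

In degree at least three the Newton polygon has one interior lattice point, so the genera of the components of $\Cb_t$ add up to at most one. The components all have the same genus and $H\neq0$. Hence $\Cb_t$ is connected of genus one.

For the last two put $s=1+x+y$. In degree two the level curve is
$$(x-y)^2=(s-1)^2-\frac{4s^4}{t+12}.$$
In degree one put $y=s^2u$. The equation becomes quadratic in $s$, with discriminant $u^2\bigl(u^2-4u^3-4/(t+60)\bigr)$. Both curves are connected of genus one.

\begin{rem}
The potentials of Vianna's tori in $\C P^2$ are the iterated mutations of $x+y+1/xy$ with factor $1+x$ in suitable coordinates \cite{Vi,PT}. Their Newton polygons are triangles, and each edge polynomial is a power of $1+x$. So they admit no other mutations. Thus a positive polynomial with the period of $\C P^2$ is a Vianna potential up to a monomial change.
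\end{rem}

\subsection{Two polynomials with the wrong discriminant}
Let $W_0=x+y+1/xy$. Here $z_0=(1,1)$, $\lambda=3$ and $\Delta(z_0)=-3$. Put
$$W_2=W_0(x^2/y,\,y^2/x)=\frac{1+x^3+y^3}{xy}.$$
Its coefficients are non-negative, but its exponents generate a sublattice of index three. The substitution $y\mapsto(1+x)y$ turns it into the polynomial $W_1$ of \eqref{eq:W1}, whose exponents generate $\Z^2$.

\begin{prop}
The polynomials $W_1$ and $W_2$ have the period of $W_0$, and neither is mutation equivalent to $W_0$.
\end{prop}

\begin{proof}
The periods agree by Theorem~\ref{t:complex}. The point $z=(1,\frac12)$ lies on the wide variety of $W_1$, and $W_1(z)=3$. The logarithmic Hessian there is $\operatorname{diag}(\frac92,6)$, so $\Delta(z)=-27$.

A mutation equivalence between $W_1$ and $W_0$ would identify their level curves, and their forms $\omega$ up to sign. It would take $\delta_z$ to an integral class in $H^0$ which is invariant under the monodromy around $3$. By Proposition~\ref{p:PL} such a class is an integer multiple of $\delta^0$. But \eqref{eq:limit} shows that the ratio of their periods tends to $\pm\frac13$. This is a contradiction. The claim for $W_2$ follows since it is mutation equivalent to $W_1$.
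\end{proof}

\subsection{Random walks}
If $\sum a_\alpha=1$, a positive $W$ is the step distribution of a random walk on $\Z^2$, and $\ct(W^k)$ is the probability of being at the origin at time $k$. The walk has mean zero exactly when $z_0=(1,1)$.

\begin{cor}\label{c:walk}
Let $P$ be as in Theorem~\ref{t:generic}, with all edges at lattice distance at least two from $0$; for example $P=[-2,2]^2$. Let $W_0\in\mathcal{A}$ be a walk of mean zero. Then any finitely supported walk of mean zero whose steps generate $\Z^2$, and which has the same return probabilities, is the image of $W_0$ under an element of $GL(2,\Z)$. Here the steps of $W_0$ are also assumed to generate $\Z^2$.
\end{cor}

\begin{proof}
After any monomial change, write $W_0=\sum_{j\geq-h}w_j(x)y^j$ with $w_{-h}\neq0$. Its mutation is a Laurent polynomial only if $(1+cx)^h$ divides $w_{-h}$. Then $w_{-h}$ is an edge polynomial, so $h\geq2$, and this contradicts (a). By Theorem~\ref{t:generic} the two walks therefore differ by a monomial change. Its constants $c_1,c_2$ are positive because both polynomials are. They equal $1$ because both positive points are $(1,1)$.
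\end{proof}

The corresponding question for walks on $\Z$ has been studied by Larsen \cite{La}, using Galois theory.

\appendix

\section{Torus charts}\label{a:charts}

\subsection{Toric models}
A \emph{Looijenga pair} $(Y,D)$ is a smooth projective rational surface with an anticanonical cycle of rational curves. A blow-up at a node of $D$ is a \emph{corner} blow-up, and one at a smooth point of $D$ is an \emph{interior} blow-up. A \emph{toric model} of $(Y,D)$ is a presentation of some corner blow-up of $(Y,D)$ as an iterated interior blow-up of a toric pair. Each toric model gives an open torus in $Y\setminus D$.

We quote the following from Hacking and Keating \cite[Proposition 3.27]{HK}; see also \cite{Lu}. \emph{Any two toric models of $(Y,D)$ are joined by a finite sequence of toric models of $(Y,D)$, in which consecutive terms differ by a toric blow-up, a toric blow-down or an elementary transformation.} On the open tori these operations are compositions of monomial changes with at most one mutation. The deduction below follows the use made of this result in \cite{Lu}.

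\begin{prop}\label{p:charts}
Let $\varphi:T'\dashrightarrow T$ be a birational map of two-dimensional tori with $\varphi^*\Omega=\pm\Omega$. If $W$ and $W\circ\varphi$ are Laurent polynomials, then they are mutation equivalent.
\end{prop}

\begin{proof}
Identify the two function fields and regard curves as valuations. Choose smooth projective toric compactifications $\overline{T}$ and $\overline{T}{}'$. Recall that a $2$-form which is regular at a point vanishes along every exceptional curve over that point.

Start from $\overline{T}$. If a curve of $T'$ is not a curve of the current surface, its centre is a point. This point lies on the polar cycle of $\Omega$, because $\Omega$ does not vanish along the curve. Blow it up and repeat. The form $\Omega$ acquires no zeros, and after finitely many steps all curves of $T'$ have appeared. The boundary curves of $\overline{T}{}'$ are poles of $\Omega$, so further corner blow-ups make them appear as well. Call the resulting Looijenga pair $(Y,D)$.

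Every curve of $\overline{T}{}'$ is a curve of $Y$, so $Y\to\overline{T}{}'$ is a morphism. It is a sequence of blow-ups, and their centres lie on the polar cycles because $\Omega$ has no zeros on $Y$. Corner and interior blow-ups commute. So $(Y,D)$ has two toric models, with open tori $T$ and $T'$.

We claim that $W$ is regular on $Y\setminus D$. The curves of $Y\setminus D$ outside $T$ form disjoint chains. By construction the last curve of each chain is a curve of $T'$, so $W$ has no pole along it. The other curves are complete, disjoint from $D$, and have a negative definite intersection matrix. Let $E$ be the part of the polar divisor of $W$ supported on them, and let $Z$ be the zero divisor of $W$. From $E\cdot\operatorname{div}(W)=0$ we get $E^2=E\cdot Z\geq0$. Hence $E=0$.

So $W$ is a Laurent polynomial on the open torus of every toric model of $(Y,D)$. The result quoted above now gives the required chain.
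\end{proof}

\end{document}
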